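# Dense coding versus one-way distillability of bipartite states

Claude

*Autonomous unpublished manuscript*

## I. Introduction

Entanglement can be used to carry out tasks that are impossible without it, and two of the best known are dense coding and entanglement distillation. In dense coding, a shared state allows Alice to send Bob more than one bit per transmitted qubit [1]. In one-way distillation, she turns many copies of the state into singlets by sending him classical messages.

If Alice encodes by unitary operations, the dense coding capacity of $\rho_{AB}$ is $\log d_A+S(\rho_B)-S(\rho_{AB})$ [2]. This leads to a classification of bipartite states into separable, PPT entangled, NPT non-dense-codeable, and dense-codeable (DC) ones [3, 4]. However, Alice may also use a general quantum operation, acting jointly on many copies [5, 6], and joint operations do sometimes help [7]. One would therefore like to know which states remain useless under *every* encoding.

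The known obstruction is that a DC state must be one-way distillable [6]. To our knowledge, every state so far proved useless under all encodings has zero one-way distillable entanglement. In this paper, we will show that dense coding is a much more demanding task than one-way distillation. Logarithms are in base 2, and $d$ is the dimension of Bob's system.

1. For every $d=2^m$, there is an explicit state with more than $\log d-1$ ebits of one-way distillable entanglement which is useless for dense coding, for any encoding and any number of copies (Theorem 1).
2. Asymptotically, this is within half an ebit of the largest value possible (Theorem 2).
3. Every full-rank state can be made useless by an invertible filter on Alice's side (Theorem 3 and its corollary). One-way distillable useless states therefore have nonzero volume in all dimensions, including two qubits.

All systems are finite dimensional, and the channel from Alice to Bob is noiseless.

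## II. Dense coding with general encodings

Suppose that Alice and Bob share $n$ copies of $\rho_{AB}$. To send the message $i$, Alice applies a channel $\Lambda_i$ from $A^n$ to a system $R$, and transmits $R$. She cannot change Bob's marginal, so by subadditivity the Holevo quantity of his ensemble is at most
$$
\log d_R+nS(\rho_B)-\min_\Lambda S(RB^n).
$$
This value is reached by applying the best $\Lambda$, followed by a complete set of orthogonal unitaries [5]. The first term is available without any shared state.

**Def. 1** [6] *The dense coding advantage and its many-copy version are*
$$
\Delta(\rho)=\sup_{\Lambda:A\to R}\,[S(B)-S(RB)],\qquad \Delta^\infty(\rho)=\sup_n\frac1n\Delta(\rho^{\otimes n}).
$$
*We call $\rho$ never-DC if $\Delta^\infty(\rho)=0$.*

Thus $\rho$ is never-DC if and only if, for all $n$ and all $\Lambda$,
$$
S(RB^n)\ge nS(\rho_B),\qquad\text{or equivalently}\qquad I(R:B^n)\le S(R), \tag{1}
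$$
where $I$ is the quantum mutual information. Even an unlimited supply of such states leaves the capacity at one bit per qubit.

Let $E_D^\to$ be the distillable entanglement with communication from Alice to Bob, and $E_D$ that with two-way communication. The hashing inequality, $E_D^\to\ge S(B)-S(AB)$ [8], gives $\Delta^\infty\le E_D^\to$. We will need the following known special case.

**Lemma 1** [6] *If $\rho_{AB}$ has an extension $\rho_{AB\tilde B}$ with $\rho_{A\tilde B}=\rho_{AB}$, then it is never-DC.*

Proof: Strong subadditivity gives $S(RB^n)+S(R\tilde B^n)\ge S(B^n)+S(\tilde B^n)$. The two terms on each side are equal. $\square$

## III. Almost maximal distillability without dense coding

### A. The states

Let $d=2^m$, and let $\Phi$ be the projector on $d^{-1/2}\sum_i|ii\rangle$. Label the $m$-qubit Pauli operators $\sigma_x$ in the usual way by $x\in\{0,1\}^{2m}$, and let $\mathcal P_x$ be conjugation by $\sigma_x$ on Bob's side. With addition modulo 2, and $\mathbb E$ the uniform average, we have
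$$
\mathcal P_x\mathcal P_y=\mathcal P_{x+y},\qquad \mathbb E_x\mathcal P_x(\omega_{RB})=\omega_R\otimes I/d. \tag{2}
$$

**Def. 2** *For $0\le q\le1/2$, and $A=A_1A_2$, let*
$$
\rho_q=\mathbb E_x\,|x\rangle\langle x|_{A_1}\otimes\big[(1-q)\Phi+q\,\mathcal P_x(\Phi)\big]_{A_2B}.
$$

Alice knows which Pauli error may have occurred, but she does not know whether it did.

**Theorem 1** *The state $\rho_{1/2}$ is never-DC, and*
$$
E_D^\to(\rho_{1/2})=\log d-1+d^{-2}.
$$
*More generally, for all $0\le q\le 1/2$, we have $E_D^\to(\rho_q)>\log d-1$ and*
$$
(1-2q)\log d-1\le\Delta(\rho_q)\le\Delta^\infty(\rho_q)\le(1-2q)\log d. \tag{3}
$$

Proof:

*Distillation.* Alice reads $x$ and announces it. If $x=0$, the shared state is $\Phi$. Otherwise she measures $\sigma_x^T$ on $A_2$ and announces the outcome. This projects Bob's system onto an eigenspace of $\sigma_x$, where the error acts only as a sign. They are left with a maximally entangled state of Schmidt rank $d/2$. The average yield is $\log d-1+d^{-2}$.

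For $q=1/2$, the state is itself the mixture of the pure states so obtained. The yield is then optimal, because $E_D$ is at most the entanglement of formation [9].

*No dense coding for $q=1/2$.* Fix $n$ and $\Lambda$. Now let $x=(x_1,\dots,x_n)$, so that $\sigma_x$ runs over all Pauli operators on $B^n$, and Eq. (2) holds with $d^n$ in place of $d$. The state of $RB^n$ is $\omega=\mathbb E_x\omega^x$, where $\omega^x$ results from applying $\Lambda$ to
$$
|x\rangle\langle x|\otimes\bigotimes_j\tfrac12\big[\Phi+\mathcal P_{x_j}(\Phi)\big].
$$
Since $\Lambda$ does not act on $B^n$, we have
$$
\mathcal P_x(\omega^x)=\omega^x,\qquad \omega^x_{B^n}=I/d^n. \tag{4}
$$

Introduce two classical registers $Y$ and $Z$, each of $L=2mn$ bits. Put $Q=RB^n$, and consider the state
$$
\mathbb E_{y,z}\,|y\rangle\langle y|_Y\otimes|z\rangle\langle z|_Z\otimes\mathcal P_y(\omega^{y+z})_Q .
$$
Eqs. (2) and (4) give $\mathcal P_y(\omega^{y+z})=\mathcal P_z(\omega^{y+z})$. Given $y$ alone, the state of $Q$ is therefore $\mathcal P_y(\omega)$, and given $z$ alone, it is $\mathcal P_z(\omega)$. Given neither, it is $\omega_R\otimes I/d^n$. Hence
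$$
\begin{aligned}
S(YQ)=S(ZQ)&=L+S(\omega),\\
S(YZQ)&=2L+\mathbb E_xS(\omega^x),\\
S(Q)&=S(\omega_R)+n\log d .
\end{aligned}
$$
Strong subadditivity, $S(YQ)+S(ZQ)\ge S(YZQ)+S(Q)$, now gives
$$
\begin{aligned}
2S(\omega)&\ge \mathbb E_xS(\omega^x)+S(\omega_R)+n\log d\\
&\ge \mathbb E_x\big[S(\omega^x)+S(\omega^x_R)\big]+n\log d\;\ge\;2n\log d .
\end{aligned}
$$
Here we used concavity of the entropy, and then the Araki–Lieb inequality $S(\omega^x)+S(\omega^x_R)\ge S(\omega^x_{B^n})$. This is Eq. (1).

*General $q$.* Since $\rho_q=(1-2q)\rho_0+2q\rho_{1/2}$, the state $\rho_q^{\otimes n}$ is a mixture of products in which $k$ factors are $\rho_{1/2}$ and the others are $\rho_0$. The mean of $k$ is $2qn$.

In each product, the copies of $\rho_0$, including Bob's halves, may be regarded as ancillas of Alice's channel. The previous step then gives $S(RB^n)\ge k\log d$. By concavity, the mixture has $S(RB^n)\ge2qn\log d$, which is the upper bound in Eq. (3).

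For the lower bound, Alice discards $A_1$. This leaves $(1-q)\Phi+qI/d^2$, whose entropy is at most $1+2q\log d$. $\square$

### B. How far can the separation go?

**Theorem 2** *If Bob's dimension is $d\ge2$ and $\Delta(\rho)=0$, then, whatever Alice's dimension,*
$$
S(A)-S(AB)\le\log d-1+\frac2{\ln d},\qquad E_D(\rho)\le\log d-\frac12+\frac1{\ln d}.
$$

Proof: Write $S(A)-S(AB)=\log d-g$. The Araki–Lieb inequality gives $S(B)\ge\log d-g$. We claim that $g\ge1-2/\ln d$, and may assume $g\le1$.

The largest overlap with $\Phi$ that Alice can reach by a channel is $f=2^{-H_{\min}(B|A)}/d$ [10]. The conditional min-entropy is at most $S(AB)-S(A)$, so that $f\ge2^{-g}$. Dephasing in a basis containing the maximally entangled vector shows that the resulting state has entropy at most $1+2(1-f)\log d$. Therefore
$$
0=\Delta(\rho)\ge(2^{1-g}-1)\log d-g-1\ge(1-g)\ln d-2,
$$
which proves the claim. Finally, $E_D\le\frac12I(A:B)$ [11], and $I(A:B)\le2\log d-g$. $\square$

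The state $\rho_{1/2}$ has $S(A)-S(AB)=\log d-1+d^{-2}$. The constant 1 in the first bound is thus optimal, and the second bound is optimal up to $\frac12+o(1)$.

## IV. A comparison criterion

The states above have a special symmetry. To treat generic states, we use a criterion that involves only a single copy.

**Lemma 2** *Let $\rho_{AB}$ and $\rho'_{AB'}$ have the same marginal on $A$. Suppose that $I(R:B)\le I(R:B')$ for every channel from $A$ to any system $R$. If $\rho'$ is never-DC, then so is $\rho$.*

Proof: Fix a channel $\Lambda$ on $A^n$, and replace the copies of $\rho$ by $\rho'$ one at a time. At step $j$, let $W$ denote Bob's parts of the other $n-1$ copies. Appending these copies and applying $\Lambda$ is a channel from $A_j$ to $RW$. As $W$ is independent of $B_j$, and of $B_j'$,
$$
I(R:WB_j)=I(R:W)+I(RW:B_j)\le I(R:W)+I(RW:B'_j)=I(R:WB'_j).
$$
The marginal on $R$ never changes. Hence $I(R:B^n)\le I(R:B'^n)\le S(R)$. $\square$

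Copy-by-copy arguments of this kind are known. They underlie the tensorization of contraction coefficients [12, 13], and Wang [14] used one to compare entangled states with locally prepared signals. The special case in which $\rho'$ is a half-erased purification of $\rho_A$ is closely related to the additive correlation measure $E_R$ of Levin and Smith [15]. Our task will be to find a suitable $\rho'$.

## V. Every full-rank state can be made useless

**Theorem 3** *For all $d_A$, $d_B$ and $\mu>0$, there is an $\epsilon_0>0$ with the following property. If*
$$
\rho_{AB}\ge\mu\,\rho_A\otimes I_B,
$$
*and the largest eigenvalue of $\rho_A$ is at least $1-\epsilon_0$, then $\rho_{AB}$ is never-DC.*

The idea is to approximate each mutual information by a quadratic form, with an error that does not depend on the dimension of $R$, and then to compare the forms. In this section, entropies are in natural units.

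### A. Technical preface

Restrict $A$ to the support of $\rho_A$, of dimension $k$. The case $k=1$ is trivial. Since $k\le d_A$, it suffices to treat each $k\ge2$ separately.

Let $\psi_{AP}$ purify $\rho_A$, with $\dim P=k$. Then $\rho$ is obtained from $\psi$ by a channel $\mathcal N$ from $P$ to $B$. The first hypothesis says that $Z\mapsto\mathcal N(Z)-\mu\,\mathrm{tr}(Z)I$ is completely positive. Let $\mathcal C_\mu$ be the compact set of such channels.

Let $|0\rangle$ be the eigenvector of $\sigma=\psi_P$ with the largest eigenvalue, $1-\epsilon$. Put $\Pi_0=|0\rangle\langle0|$ and $\Pi=I-\Pi_0$.

A channel of Alice turns $\psi$ into a state $\omega_{RP}$ with $\omega_P=\sigma$. We restrict $R$ to the support of $\theta=\omega_R$, and write
$$
\tau=\theta\otimes\sigma,\qquad \delta=\omega-\tau,\qquad I_P=I(R:P)=D(\omega\|\tau),
$$
where $D$ is the relative entropy. Identity maps on $R$ will be left implicit.

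For $\zeta>0$ and hermitian $X$, the Bogoliubov–Kubo–Mori norm is
$$
\|X\|_\zeta^2=\int_0^\infty\mathrm{tr}\,[X(\zeta+u)^{-1}X(\zeta+u)^{-1}]\,du=\sum_{ij}\ell(\zeta_i,\zeta_j)|X_{ij}|^2 .
$$
The sum is in an eigenbasis of $\zeta$, with $\ell(u,v)=(\ln u-\ln v)/(u-v)$ and $\ell(u,u)=1/u$. We use four known facts.

(a) If $\zeta$ and $\zeta+X$ are states, then $D(\zeta+X\|\zeta)=\int_0^1(1-s)\|X\|^2_{\zeta+sX}\,ds$ [12].

(b) If $\zeta\ge c\,\xi>0$, then $\|X\|_\zeta^2\le\|X\|^2_\xi/c$ [12].

(c) The function $\zeta\mapsto\|X\|^2_\zeta$ is convex [16].

(d) Every positive operator $G_{RO}$ satisfies $G_{RO}\le d_O\,G_R\otimes I$. (Average over the $d_O^2$ Weyl unitaries on $O$.)

The gradient of the function in (c) is $-F_\zeta$, where
$$
F_\zeta=2\int_0^\infty(\zeta+u)^{-1}X(\zeta+u)^{-1}X(\zeta+u)^{-1}du\ \ge0 .
$$
By homogeneity, $\mathrm{tr}\,F_\zeta\zeta=\|X\|_\zeta^2$. Moreover,
$$
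\pm X\le L\zeta\quad\Longrightarrow\quad F_\zeta\le2L^2I, \tag{5}
$$
because $X(\zeta+u)^{-1}X\le X\zeta^{-1}X\le L^2\zeta$ and $\int_0^\infty\zeta(\zeta+u)^{-2}du=I$.

**Def. 3** *For a channel $\mathcal T$ from $P$ to $O$ with $\beta=\mathcal T(\Pi_0)>0$, let*
$$
J_{\mathcal T}=\tfrac12\|\mathcal T(\delta)\|^2_{\theta\otimes\beta}.
$$

### B. The quadratic approximation

**Lemma 3** *Given $b,\kappa>0$ and $d_O$, there is an $\epsilon_1>0$ such that, whenever $\epsilon\le\epsilon_1$ and $\beta\ge bI$,*
$$
|I(R:O)-J_{\mathcal T}|\le\kappa\,(J_{\mathcal T}+I_P)
$$
*for every $R$ and every $\omega$ as above.*

Proof: Fix $0<\eta<1/2$ with $9\eta\le\kappa$, and take $\epsilon\le1/2$. Put
$$
X=\mathcal T(\delta),\qquad \xi=\theta\otimes\beta,\qquad \omega_s=\tau+s\delta,\qquad \xi_s=\mathcal T(\omega_s).
$$
Since $\sigma\ge\Pi_0/2$, we have $\xi_s\ge\frac{1-s}2\xi$. By (a),
$$
I(R:O)-J_{\mathcal T}=\int_0^1(1-s)\big(\|X\|^2_{\xi_s}-\|X\|^2_\xi\big)\,ds. \tag{6}
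$$

*Step 1.* Let $\nu=\mathrm{tr}_P(\Pi\omega)$. Let $G$ act on $R$, with $0\le G\le KI$, and let $\lambda>0$. The Gibbs variational principle and the Golden–Thompson inequality give $I_P\ge\mathrm{tr}\,\omega H-\ln\mathrm{tr}\,\tau e^H$ for every hermitian $H$. For $H=\lambda G\otimes\Pi$,
$$
\mathrm{tr}\,\tau e^H=1+\epsilon\,\mathrm{tr}\,\theta(e^{\lambda G}-I)\le1+\epsilon\lambda e^{\lambda K}\,\mathrm{tr}\,\theta G .
$$
Consequently, $\bar\nu=\nu+\epsilon\theta$ satisfies
$$
\mathrm{tr}\,\bar\nu G\le I_P/\lambda+2\epsilon e^{\lambda K}\,\mathrm{tr}\,\theta G. \tag{7}
$$

*Step 2.* Let $\nu_s=\mathrm{tr}_P(\Pi\omega_s)\le\bar\nu$. We have
$$
\mathcal T(\Pi_0\omega_s\Pi_0)=\xi-\nu_s\otimes\beta,\qquad 0\le\mathcal T(\Pi\omega_s\Pi)\le d_O\,\nu_s\otimes I,
$$
the latter by (d). Positivity of $\omega_s$ also gives
$$
\pm(\Pi_0\omega_s\Pi+\Pi\omega_s\Pi_0)\le\eta^3\,\Pi_0\omega_s\Pi_0+\eta^{-3}\,\Pi\omega_s\Pi .
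$$
Applying $\mathcal T$ and adding the blocks, we obtain
$$
\pm(\xi_s-\xi)\le\eta^3\xi+C\,\bar\nu\otimes I,\qquad C=2d_O/\eta^3. \tag{8}
$$

*Step 3.* Let $s\le1-\eta$, and let $\zeta$ be either $\xi$ or $\xi_s$, so that $\zeta\ge\eta\xi/2$. By (d), $\pm X\le d_O\,\theta\otimes I\le L\zeta$, with $L=2d_O/(b\eta)$. Eq. (5) then shows that $G=\mathrm{tr}_OF_\zeta$ obeys $0\le G\le KI$, with $K=2L^2d_O$. Further, by (b),
$$
b\,\mathrm{tr}\,\theta G\le\mathrm{tr}\,F_\zeta\xi\le\frac2\eta\|X\|^2_\zeta\le\frac4{\eta^2}\|X\|_\xi^2 .
$$
Choose $\lambda=C/\eta$, and then $\epsilon_1\le1/2$ such that $8C\epsilon_1e^{\lambda K}\le b\eta^3$. These choices do not depend on $R$. Eqs. (7) and (8) give
$$
|\mathrm{tr}\,F_\zeta(\xi_s-\xi)|\le5\eta\|X\|^2_\xi+\eta I_P. \tag{9}
$$
By (c), the difference $\|X\|^2_{\xi_s}-\|X\|^2_\xi$ lies between $-\mathrm{tr}\,F_\xi(\xi_s-\xi)$ and $-\mathrm{tr}\,F_{\xi_s}(\xi_s-\xi)$. Its modulus therefore obeys the same bound (9).

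For $1-\eta<s<1$, (b) bounds the modulus of the integrand in Eq. (6) by $2\|X\|_\xi^2$. Adding the two ranges gives $|I(R:O)-J_{\mathcal T}|\le9\eta J_{\mathcal T}+\eta I_P/2$. $\square$

### C. Comparing the quadratic forms

We compare $\mathcal N$ with two other channels on $P$. The first, $\mathcal M$, is the measurement in a basis $\{|e_y\rangle\}$ with $|\langle e_y|0\rangle|^2=1/k$. We call its output $Y$. The second is the depolarizing channel $\mathcal D_p(Z)=(1-p)Z+p\,\mathrm{tr}(Z)I/k$. Put $t=\mu/3$, and note that $t\le1/3$.

**Lemma 4** *There is a $p\in(0,1/2]$, depending only on $k$, $d_B$ and $\mu$, such that for all $\mathcal N\in\mathcal C_\mu$ and all $\omega$,*
$$
J_{\mathcal N}\le(1-2t)J_{\mathcal M}+\frac t4J_{\mathcal D_p}.
$$

Proof: For $0<r\le1$, define $w_r(u,v)=\ell(ru,v)/\ell(r,1)$, and put $w_0(u,v)=1/v$. This function is continuous on $[0,1]\times(0,1]^2$ and nonincreasing in $u$ and $v$, and $w_r(u,u)=1/u$. In an eigenbasis of $\beta=\mathcal T(\Pi_0)$, let
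$$
Q_r^{\mathcal T}(Z)=\sum_{ij}w_r(\beta_i,\beta_j)\,|\mathcal T(Z)_{ij}|^2 .
$$

Now expand $\delta=\sum_{aa'}|a\rangle\langle a'|\otimes\delta_{aa'}$ in an eigenbasis of $\theta$. Each $\delta_{aa'}$ is traceless, since $\mathrm{tr}_P\delta=0$. The pairs $(a,a')$ and $(a',a)$ contribute equally to $J_{\mathcal T}$. If $r=\theta_a/\theta_{a'}\le1$, the contribution is
$$
\frac{\ell(r,1)}{2\theta_{a'}}\,Q^{\mathcal T}_r(\delta_{aa'}).
$$
It therefore suffices to find $p$ such that
$$
Q_r^{\mathcal N}(Z)\le(1-2t)\,Q_r^{\mathcal M}(Z)+\frac t4\,Q_r^{\mathcal D_p}(Z) \tag{10}
$$
for all $r\in[0,1]$, all $\mathcal N\in\mathcal C_\mu$, and all traceless $Z$. The system $R$ no longer appears.

Suppose that there is no such $p$. Then Eq. (10) fails along a sequence with $p\to0$ and Hilbert–Schmidt norm $\|Z\|_2=1$. By compactness, we may assume that $r$, $\mathcal N$ and $Z$ converge, and we denote their limits by $r_*$, $\mathcal N_*$ and $Z_*$.

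Since $\mathcal N(\Pi_0)\ge\mu I$, the left-hand side of Eq. (10) is bounded and continuous. So $Q_r^{\mathcal D_p}(Z)$ stays bounded along the sequence. On the other hand,
$$
4\,Q_r^{\mathcal D_p}(Z)\ge w_r(1,p)\,\|Z\Pi\|_2^2+w_r(p,1)\,\|\Pi Z\Pi_0\|_2^2 .
$$
For fixed $r$ and $p\to0$, the weight $w_r(1,p)$ always diverges, while $w_r(p,1)$ diverges if $r>0$. By monotonicity in $p$ and continuity in $r$, the same holds along the sequence, with $r_*$ in place of $r$.

The first term forces $Z_*\Pi=0$. As $Z_*$ is traceless, this means that $Z_*=|\chi\rangle\langle0|$ for a unit vector $|\chi\rangle$ orthogonal to $|0\rangle$. The second term then forces $r_*=0$. Passing to the limit in the violated inequality, we find
$$
Q_0^{\mathcal N_*}(Z_*)\ge(1-2t)\,Q_0^{\mathcal M}(Z_*)=(1-2t)\,k\sum_y|\langle e_y|\chi\rangle\langle0|e_y\rangle|^2=1-2t. \tag{11}
$$

However, with $\beta=\mathcal N_*(\Pi_0)$, the definition of $\mathcal C_\mu$ gives
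$$
\begin{pmatrix}\beta&\mathcal N_*(Z_*)^\dagger\\ \mathcal N_*(Z_*)&\mathcal N_*(|\chi\rangle\langle\chi|)\end{pmatrix}\ge\mu I .
$$
The Schur complement of $\beta$ is then also at least $\mu I$. Taking its trace,
$$
Q_0^{\mathcal N_*}(Z_*)=\mathrm{tr}\,[\mathcal N_*(Z_*)\,\beta^{-1}\mathcal N_*(Z_*)^\dagger]\le1-\mu d_B\le1-3t .
$$
This contradicts Eq. (11). $\square$

### D. Proof of Theorem 3

Take $p$ from Lemma 4. Apply Lemma 3 to $\mathcal N$, $\mathcal M$ and $\mathcal D_p$, with $b=\min(\mu,p/k)$ and $\kappa=t/32$. This fixes $\epsilon_0$. By data processing, every output has mutual information at most $I_P$ with $R$, so that
$$
J_{\mathcal M}\le I(R:Y)+4\kappa I_P,\qquad J_{\mathcal D_p}\le(1+4\kappa)I_P .
$$
Lemma 4 then gives
$$
J_{\mathcal N}\le(1-2t)I(R:Y)+(t/4+4\kappa)I_P\le3I_P .
$$
Using Lemma 3 for $\mathcal N$, we have $I(R:B)\le J_{\mathcal N}+4\kappa I_P$. Hence
$$
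I(R:B)\le(1-t)\,I(R:Y)+\frac t2\,I(R:P). \tag{12}
$$

Now construct $\rho'_{AB'}$ from $\psi_{AP}$ as follows. With probability $1-t$, Bob receives the outcome $Y$. With probability $t/2$, he receives $P$ itself. Otherwise he receives nothing. He is told which case occurred. The right-hand side of Eq. (12) is then exactly $I(R:B')$.

The state $\rho'$ has a symmetric extension to two Bobs: with probability $1-t$ both receive $Y$, and otherwise one of them, chosen at random, receives $P$. By Lemma 1 it is never-DC, and by Lemma 2 so is $\rho$. $\square$

### E. Consequences

**Corollary** *For every full-rank state $\rho$, there is an invertible $V$ on Alice's side such that the state $\rho_V\propto(V\otimes I)\rho(V^\dagger\otimes I)$, and all states close to it, are never-DC. For all $d_A,d_B\ge2$, the one-way distillable never-DC states contain a nonempty open set.*

Proof: Choose $\mu>0$ with $\rho\ge2\mu\,\rho_A\otimes I$. This inequality is preserved by Alice's filters. Let $|a\rangle$ be an eigenvector of $\rho_A$, and take
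$$
V=|a\rangle\langle a|+u\,(I-|a\rangle\langle a|).
$$
As $u\to0$, Alice's marginal tends to $|a\rangle\langle a|$. For small $u>0$, both hypotheses of Theorem 3 hold strictly, and so they hold in a neighbourhood of $\rho_V$.

Now start from a full-rank $\rho$ with $S(B)>S(AB)$, for example a slightly noisy singlet. On any state close to $\rho_V$, Alice can apply a filter proportional to $V^{-1}$ and tell Bob whether it succeeded. With nonzero probability they obtain a state close to $\rho$, which can be distilled by hashing. $\square$

**Example: two qubits.** Take $\cos\phi\,|00\rangle+\sin\phi\,|11\rangle$, and replace Bob's qubit by white noise with probability $1-v$, where $3/4\le v<1$. For every $0<\phi\le\pi/4$, Alice can filter this state into a Werner state of visibility $v$, up to a local unitary. That state has $S(B)>S(AB)$ for $v>0.7476$ [6], so the original state is one-way distillable. Yet Theorem 3, with $\mu=(1-v)/2$, shows that it is never-DC for all sufficiently small $\phi$. This holds however weak the fixed noise is.

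## VI. Classification of bipartite states with respect to general dense coding

When all encodings and any number of copies are allowed, the classification of Refs. [3, 4] takes the following form.

1. **Separable states.** These are never-DC.
2. **PPT entangled states.** These are never-DC [5].
3. **NPT states that are not one-way distillable.** These are also never-DC [6].
4. **One-way distillable never-DC states.** This class has nonzero volume in every dimension. For $d=2^m$, it contains states within one ebit of maximal entanglement.
5. **States with $\Delta^\infty>0$.** These are useful for dense coding. They include all states with $E_D>\log d-\frac12+\frac1{\ln d}$.

The fourth class is the one established here. The corollary also shows that no property that is invariant under Alice's invertible filters can guarantee dense codeability of a full-rank state. This applies to distillability, to the Schmidt number, and to the absence of symmetric extensions.

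## VII. Further reading: Related settings

If $C$ purifies $\rho_{AB}$, then $S(B)-\Delta(\rho)$ is the entanglement of purification of $\rho_{BC}$ [6]. For the states of Theorems 1 and 3 that are never-DC, its regularization therefore equals $S(B)$. Christandl and Winter [17] obtained this equality for states $\rho_{BC}$ on the symmetric or the antisymmetric subspace. In that case $\rho_{AB}$ has a symmetric extension, and is not one-way distillable.

A different question is whether a state can raise the capacity of some *noisy* channel. Certain states that are useless for dense coding can do so [18]. Wang [14] recently found entangled states that cannot, also by means of the Bogoliubov–Kubo–Mori norm. The examples given there are not one-way distillable.

## VIII. Problems

We leave the following questions open.

**Problem 1** For $d=2^m$, the largest $E_D^\to$ of a never-DC state lies between $\log d-1$ and $\log d-\frac12+o(1)$. Find the exact constant.

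**Problem 2** Eq. (1) and $E_D\le\frac12I(A:B)$ imply $E_D\le\frac12\log d_A$ for never-DC states, while Theorem 1 reaches $\frac13\log d_A-1$. Find the best prefactor.

**Problem 3** Our $\epsilon_0$ is obtained by a compactness argument, and we have not estimated it. Find its optimal dependence on $\mu$.
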